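\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{The $k$ smallest Dirac operator eigenvalues\\
for arbitrary Dyson index, topology and flavor content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The microscopic joint distribution of the $k$ smallest eigenvalues of the chiral
random matrix ensembles is obtained as an explicit convergent series, for every
Dyson index $\beta>0$, every real topological charge $\nu>-1$, and any masses with
any positive, possibly fractional, multiplicities. In the quenched case the
integrals over eigenvalues are all carried out, and the distribution of the $k$-th
eigenvalue becomes a sum of Nekrasov functions.
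\end{abstract}
\maketitle

Spontaneous breaking of chiral symmetry forces the low end of the Dirac spectrum
into a universal form. In a four-volume $V$, with chiral condensate $\Sigma$, the
rescaled eigenvalues $\zeta=\Sigma V\lambda$ at fixed rescaled masses
$\mu=\Sigma Vm$ follow the statistics of a chiral Random Matrix Theory
\cite{LS,ShV}. The only inputs are the Dyson index $\beta$, the topological charge
$\nu$ and the flavor content. The sharpest predictions concern individual
eigenvalues. Damgaard and Nishigaki \cite{DN} wrote the joint distribution of the
first $k$ of them, for $\beta=1,2,4$, as a ratio of finite-volume partition
functions. Their shift of integration variables produces extra flavors in groups
of $\beta$ and of
\begin{equation}
a=\beta(\nu+1)/2-1 ,
\end{equation}
and gives an explicit answer only if both numbers are non-negative integers. Even
$\nu$ is therefore excluded for $\beta=1$. For $\beta=4$ they needed in addition
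pairwise degenerate masses and an odd number of massless flavors.

Later work on the three classical indices has relied on determinants and
Pfaffians. The smallest eigenvalue for $\beta=1$ and even $\nu$ was treated in
Ref.~\cite{AGKWW}, and Fredholm determinants and Pfaffians for degenerate massive
flavors at $\beta=2,4$ were given in Ref.~\cite{FKN}. The ensembles exist,
however, for all $\beta>0$ \cite{DE}, and much less is explicit there.
Ram\'{\i}rez and Rider \cite{RR} identified the quenched limit with the spectrum of
a random differential operator. Forrester \cite{For} found hypergeometric formulas
for integer $a$, with $\beta$ also an integer when $k>1$. For general $\beta$ and
$a$, Liu and Zhang \cite{LZ} have recently determined the quenched asymptotics as
$\zeta\to\infty$. Closest to our approach is the work of Forrester and Rains
\cite{FR} (see also \cite{FK}). They expanded the distribution of a single ordered
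eigenvalue of the $N\times N$ Jacobi ensemble in Frobenius solutions of a
differential system of size $N+1$, with explicit connection coefficients. Those
solutions are generated by a recursion at fixed $N$.

Here we compute the full joint distribution in the limit $N\to\infty$, with masses
and with no integrality condition on any parameter. The answer is
Eqs.~(\ref{main})--(\ref{Phi}). All constants in it are explicit, and its $m$-th
term is bounded by $\exp(-\beta m^2\log m+O(m^2))$. On an exceptional set of
parameters of measure zero, one further average over a circle is needed. The
formula covers every case left out in Ref.~\cite{DN}, as well as fractional powers
of the fermion determinant such as occur for rooted staggered fermions. In the
quenched theory we reduce the distribution of the $k$-th eigenvalue to a sum over
pairs of Young diagrams, Eq.~(\ref{nek}). This extends to all $\beta$ the expansion
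of the Bessel kernel determinant ($\beta=2$) due to Gamayun, Iorgov and Lisovyy
\cite{GIL}.

We start from the chiral Gaussian ensemble with weight $\e^{-\beta\lambda^2}$, for
which $\zeta=\sqrt{8N}\lambda$ and $\mu=\sqrt{8N}m$ \cite{DN}. Let the distinct
masses $\mu_f>0$ have real multiplicities $n_f>0$. Massless flavors are absorbed
in $a$, and we require only $a>-1$. With the notation
\begin{equation}
\theta=\frac\beta2,\qquad \Lambda=\theta N,\qquad
x=\frac{\theta^2\zeta^2}{4},\qquad y_f=\frac{\theta^2\mu_f^2}{4},\qquad
b=a+\sum_f n_f ,
\end{equation}
the unnormalized density of the eigenvalues $0<x_1<\dots<x_N$ is
\begin{equation}
\prod_{i=1}^N w(x_i)\,\e^{-x_i/\Lambda}\prod_{i<j}|x_i-x_j|^\beta,\qquad
w(x)=|x|^a\prod_f|x+y_f|^{n_f}.
\label{jpdf}
\end{equation}
Throughout, $s(u)=\sin\pi u$ and $S_j=s(b+\theta j)$.

The task is to integrate (\ref{jpdf}) over all eigenvalues above $x_k$. It helps to
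treat the masses, the origin and the $k$ fixed eigenvalues alike. Consider real
points $z_1<\dots<z_p$ carrying charges $c_j$. One of them is the origin, whose
charge $a$ may be complex with $\re a>-1$. The other charges are positive. Put
\begin{equation}
A(t)=\sum_{z_j<t}c_j,\qquad C=\sum_jc_j,\qquad q_r=\sum_jc_jz_j^r\quad(r\ge1),
\qquad \sigma_j=s(C+\theta j),
\end{equation}
and assume for now that $\sigma_j\neq0$ for all $j\geq0$. With the measure
\begin{equation}
d\tau_M=\prod_{l=1}^M\Bigl(dt_l\,\e^{-t_l/\Lambda}\prod_j|t_l-z_j|^{c_j}\Bigr)
\prod_{l<l'}|t_l-t_{l'}|^\beta
\end{equation}
we form two integrals,
\begin{equation}
I_M(z)=\int_{z_p<t_1<\dots<t_M}d\tau_M,\qquad
T_M(z)=\int_{z_1<t_1<\dots<t_M}d\tau_M
\prod_{l=1}^M\frac{s\bigl(A(t_l)+\theta(l-1)\bigr)}{\sigma_{l-1}} .
\end{equation}
The first is the one we need, and the second is the one that can be evaluated. We
shall express $I$ through $T$, evaluate $T$, and then let $N\to\infty$.

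The first step is a deformed inclusion--exclusion formula,
\begin{equation}
I_M(z)=\sum_{n=0}^M(-1)^n\int_{z_1<t_1<\dots<t_n<z_p}d\tau_n\,
\prod_{r=1}^n\frac{s\bigl(A(t_r)+\theta(r-1)\bigr)}{\sigma_{n+r-2}}\;
T_{M-n}(z\cup t),
\label{incl}
\end{equation}
where $z\cup t$ has an additional charge $\beta$ at each $t_r$. To prove it we use
the binomials $\qb mn=\prod_{j=1}^n s(\theta(m-n+j))/s(\theta j)$, taken to vanish
unless $0\le n\le m$. They are Laurent polynomials in $\e^{i\pi\theta}$ and so are
defined for all $\theta$. The identity $s(v)s(u+v')+s(v')s(u-v)=s(v+v')s(u)$
gives, for $m\geq1$, any $u$ and either choice of signs,
\begin{equation}
\qb mn s(u)=\qb{m-1}{n}s(u\pm\theta n)+\qb{m-1}{n-1}s\bigl(u\mp\theta(m-n)\bigr).
\label{pascal}
\end{equation}

Each term on the right of (\ref{incl}) is an integral of $d\tau_M$ over $M$ points
above $z_1$. Call the $n$ points written out in (\ref{incl}) marked. Order all $M$
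points, suppose that exactly $m$ of them lie below $z_p$, and let $A_l=A(t_l)$. Let
$r_l$ be the number of marked points below the $l$-th point. If this point is
marked, it brings the numerator $s(A_l+\theta r_l)$. Otherwise it is the
$(l-r_l)$-th variable of $T_{M-n}$ and has charge $A_l+\beta r_l$ to its left, so it
brings $s(A_l+\theta(l-1+r_l))$. For $l>m$ this equals $\sigma_{l-1+n}$ and cancels
a denominator. The denominators that remain are
\begin{equation}
D_{m,n}=\prod_{j=n-1}^{2n-2}\sigma_j\prod_{j=2n}^{m+n-1}\sigma_j .
\end{equation}
Let $G_{m,n}$ be the product of the first $m$ numerators, summed over all choices
of $n$ marked points. Distinguishing whether the $m$-th point is marked, we have
\[
G_{m,n}=G_{m-1,n}\,s\bigl(A_m+\theta(m-1+n)\bigr)
+G_{m-1,n-1}\,s\bigl(A_m+\theta(n-1)\bigr).
\]
By (\ref{pascal}) with the upper signs and $u=A_m+\theta(m-1)$, the solution is
\begin{equation}
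G_{m,n}=\qb mn\prod_{l=1}^m s\bigl(A_l+\theta(l-1)\bigr).
\end{equation}
For $m\geq1$, the lower signs and $u=C+\theta(2n-1)$ give
\begin{equation}
\qb mn\frac1{D_{m,n}}=H_n+H_{n-1},\qquad
H_n=\qb{m-1}{n}\prod_{j=n}^{m+n-1}\frac1{\sigma_j},\qquad H_{-1}=H_m=0 .
\end{equation}
The total weight $\sum_n(-1)^nG_{m,n}/D_{m,n}$ of the configuration therefore
telescopes to zero if $m\geq1$. It equals one if $m=0$. This proves (\ref{incl}).

The second step is to evaluate $T_M$. We use ordered contours, as in the Coulomb gas
construction of conformal blocks \cite{DF}, followed by an expansion in Jack
polynomials, as in Ref.~\cite{IO}. Let $\mathcal C_\eta$ be the curve at distance
$\eta$ from $[z_1,\infty)$, coming in above the axis and leaving below it. Define
\begin{equation}
\mathcal K=\int\prod_{l=1}^M\Bigl(dt_l\,\e^{-t_l/\Lambda}\prod_j(z_j-t_l)^{c_j}\Bigr)
\prod_{l<l'}\bigl(-i(t_l-t_{l'})\bigr)^\beta ,
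\label{K}
\end{equation}
where $t_1,\dots,t_M$ occur in this order along $\mathcal C_\eta$ and all powers
are principal. Since $\operatorname{Im}t$ never increases along the curve,
$-i(t_l-t_{l'})$ stays in the closed right half plane. The integrand is thus a
closed holomorphic form away from coinciding points. It vanishes at coinciding
points and decays exponentially at infinity. By Stokes' theorem $\mathcal K$ is
independent of $\eta$.

Let $\eta\to0$, which is allowed because every $\re c_j>-1$, and relabel the points
from left to right. A pair of points has the phase $\e^{-i\pi\theta}$ if its right
member lies above the axis and $\e^{i\pi\theta}$ if it lies below, whichever side
the left member is on. The factors $(z_j-t_l)^{c_j}$ together have the phase
$\e^{\mp i\pi A(t_l)}$ on the two sides, which are oppositely oriented. The sum over
sides hence factorizes, the $l$-th point giving $2i\,s(A(t_l)+\theta(l-1))$, and
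\begin{equation}
\mathcal K=(2i)^M\sigma_0\cdots\sigma_{M-1}\,T_M(z).
\label{collapse}
\end{equation}

Now take $\eta>\max_j|z_j|$ instead. On $\mathcal C_\eta$ we have $|t|\ge\eta$ and
$\prod_j(z_j-t)^{c_j}=(-t)^C\exp(-\sum_rq_rt^{-r}/r)$. Let $P_\kappa$ be the Jack
polynomials with parameter $1/\theta$, and $Q_\kappa$ the dual basis, each
$Q_\kappa$ being a positive multiple of $P_\kappa$. Square brackets will denote
evaluation at given power sums. A box $\square=(i,j)$ has
$\arm_\kappa=\kappa_i-j$, $\leg_\kappa=\kappa'_j-i$ and content
$\chi=j-1-\theta(i-1)$, where $\kappa'$ is the conjugate partition. We need the
formulas \cite{Mac}
\begin{equation}
\exp\Bigl(\theta\sum_{r\ge1}\frac{p_rp_r'}{r}\Bigr)=\sum_\kappa Q_\kappa[p]P_\kappa[p'],
\qquad
P_\kappa(1^M)=\prod_{\square\in\kappa}
\frac{\theta M+\chi}{\arm_\kappa+\theta\leg_\kappa+\theta}.
\label{cauchy}
\end{equation}
The Laguerre weight $\prod_lt_l^C\e^{-t_l/\Lambda}\prod_{l<l'}|t_l-t_{l'}|^\beta$ on
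$0<t_1<\dots<t_M$ has total mass
\begin{equation}
J_M(C)=\Lambda^{M(C+1)+\theta M(M-1)}\prod_{j=0}^{M-1}
\frac{\Gamma(C+1+\theta j)\,\Gamma(\theta+\theta j)}{\Gamma(\theta)},
\end{equation}
and the average of $P_\lambda(t)$ in it is
$\Lambda^{|\lambda|}P_\lambda(1^M)\prod_i(C+1+\theta(M-i))_{\lambda_i}$ \cite{Kad}.
Since $P_\kappa(1/t)\prod_lt_l^{\kappa_1}=P_\lambda(t)$ with
$\lambda_i=\kappa_1-\kappa_{M+1-i}$, it follows (cf.\ \cite{FLD}) that for
$\re C>|\kappa|$ the average of $P_\kappa(1/t)$ is
\begin{equation}
\Lambda^{-|\kappa|}P_\kappa(1^M)\Big/\prod_{\square\in\kappa}(C-\chi).
\label{inv}
\end{equation}

Expand the exponential in (\ref{K}) by (\ref{cauchy}), with $p_r=-q_r/\theta$ and
$p'_r=\sum_lt_l^{-r}$. Grouped by degree, the expansion converges uniformly on the
contour. The contour integral multiplying $Q_\kappa$ is an entire function of $C$.
For $\re C>|\kappa|$ we may collapse its contour as above, now with a single charge
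$C$ at the origin. Negative $t_1$ drops out because $s(0)=0$, and we obtain
$(2i)^M\sigma_0\cdots\sigma_{M-1}J_M(C)$ times (\ref{inv}). By analytic continuation
this holds for all $C$. Comparison with (\ref{collapse}) gives
\begin{equation}
T_M(z)=J_M(C)\,\Phi^{(M)}_C[q],\qquad
\Phi^{(M)}_C[q]=\sum_\kappa
\frac{Q_\kappa[-q/\theta]\;\Lambda^{-|\kappa|}P_\kappa(1^M)}
{\prod_{\square\in\kappa}(C-\chi)} .
\label{T}
\end{equation}

We return to the eigenvalue problem. The charges are $n_f$ at $-y_f$, $a$ at the
origin and $\beta$ at $x_1,\dots,x_k$, so that $C=b+\beta k$ and
\begin{equation}
A(t)=\sum_fn_f\,\Theta(t+y_f)+a\,\Theta(t)+\beta\sum_{i=1}^k\Theta(t-x_i),
\end{equation}
with $\Theta$ the step function. The leftmost point is $z_1=-\max_fy_f$, or $z_1=0$
in the quenched case. We include $k=0$ by setting $x_0=0$. Let $W_{N,k}$ be the
integral of (\ref{jpdf}) over $x_k<x_{k+1}<\dots<x_N$, divided by $J_N(b)$. The
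joint density of the $k$ smallest eigenvalues is $W_{N,k}/W_{N,0}$. By (\ref{incl})
and (\ref{T}),
\begin{equation}
W_{N,k}=\sum_{n=0}^{N-k}(-1)^n\int_{z_1<t_1<\dots<t_n<x_k}
\prod_{r=1}^n\Bigl(dt_r\frac{s(A(t_r)+\theta(r-1))}{S_{2k+n+r-2}}\Bigr)
R_{N,k+n}(x,t),
\label{finiteN}
\end{equation}
where
\begin{gather}
R_{N,m}(u)=\frac{J_{N-m}(b+\beta m)}{J_N(b)}\prod_{i=1}^mw(u_i)\e^{-u_i/\Lambda}
\prod_{i<j}|u_i-u_j|^\beta\;\Phi^{(N-m)}_{b+\beta m}[q],\\
q_r=\beta\sum_{i=1}^mu_i^r+\sum_fn_f(-y_f)^r ,
\label{q}
\end{gather}
and
\begin{equation}
\frac{J_{N-m}(b+\beta m)}{J_N(b)}=g_m\prod_{i=0}^{m-1}
\frac{\Gamma(b+1+\theta(N+i))}{\Gamma(\theta(N-i))\,\Lambda^{b+1+\beta i}},\qquad
g_m=\frac{\Gamma(\theta)^m}{\prod_{j=0}^{2m-1}\Gamma(b+1+\theta j)} .
\label{ratio}
\end{equation}

The third step is the microscopic limit. Term by term it is immediate. The product
over $i$ in (\ref{ratio}) tends to one, and $\Lambda^{-|\kappa|}P_\kappa(1^{N-m})$
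tends to $\prod_\square(\arm_\kappa+\theta\leg_\kappa+\theta)^{-1}$. To exchange
limit and sums we must control the small denominators $S_j$ and $C-\chi$. Put
$\delta_j(a)=\min\{1,\dist(b+\theta j,\mathbb Z)\}$, and call $a$ \emph{admissible}
if, for some $K$,
\begin{equation}
\delta_0\delta_1\cdots\delta_{m-1}\geq K^{-m}\qquad\text{for all }m\ge1 .
\label{adm}
\end{equation}
The function $\log\dist(\cdot,\mathbb Z)$ is integrable over a period. Birkhoff's
ergodic theorem for the rotation by $\theta$ thus shows that, for every $\theta$,
almost every real $a$ is admissible. If $\theta$ is rational with denominator $D$,
the condition is simply $Db\notin\mathbb Z$.

Given any real $a>-1$, we can therefore choose $0<\rho<a+1$ such that both
$a\pm\rho$ are admissible. The point of the circle $|a'-a|=\rho$ nearest to a real
number is one of $a\pm\rho$. Hence $\delta_j(a')\geq\delta_j(a+\rho)\delta_j(a-\rho)$,
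and (\ref{adm}) holds uniformly on the circle. In the estimates that follow, the
charge at the origin is either one admissible value or runs over such a circle, and
$a_->-1$ is its smallest real part. All $x_i$ and $y_f$ are at most $X$. The letter
$K$ denotes constants that may depend on these data but not on $N$, $k$, $n$,
$m=k+n$ or $\kappa$.

Let $|\kappa|=d$ and $C=b+\beta m$. In row $i$ of $\kappa$, the numbers $C-\chi$
differ from $b+\theta(2m+i-1)$ by distinct integers. The smallest has modulus at
least $\delta_{2m+i-1}$, the next at least $1/2$, and the others at least $1$. There
are at most $d$ rows, so $\prod_\square|C-\chi|^{-1}\leq K^{m+d}$ by (\ref{adm}).
The $q_r$ are real, and $|q_r|\leq gX^r$ with $g=\beta m+\sum_fn_f$. The
Cauchy--Schwarz inequality and (\ref{cauchy}) then give
\[
\sum_{|\kappa|=d}\bigl|Q_\kappa[-q/\theta]\bigr|\,\Lambda^{-d}P_\kappa(1^M)
\leq\sqrt{U_dV_d}\qquad(M\le N).
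\]
Here $U_d$ is the coefficient of $v^d$ in $(1-X^2v)^{-g^2/\theta}$, and $V_d$ that in
$(1-v/\Lambda^2)^{-\theta M^2}$, so that
\[
U_d\leq(2X^2)^d\,2^{g^2/\theta},\qquad
V_d\leq\prod_{i=1}^d\Bigl(\frac1{\theta i}+\frac1{\Lambda^2}\Bigr).
\]
The absolute values of the terms of degree $d$ in $\Phi^{(N-m)}_{b+\beta m}$ thus add
up to at most
\begin{equation}
K^{m^2+1}\prod_{i=1}^dK\Bigl(\frac1{\theta i}+\frac1{\Lambda^2}\Bigr)^{1/2}.
\label{boundd}
\end{equation}
This decreases with $N$ and is summable over $d$ once $\Lambda\geq2K$.

Next, $|\Gamma(z)|\le\Gamma(\re z)$ for $\re z>0$, and
$\Gamma(v+h)/\Gamma(v)\leq(v+h)^h$ for $v,h>0$. The product over $i$ in
(\ref{ratio}) is therefore at most $K^{m^2}$ in modulus, for all $m\le N$. Stirling's
formula gives $|g_m|\le K^{m^2}m^{-\beta m^2}$. The Vandermonde factor is at most
$K^{m^2}$, and $|w|$ is integrable on $[-X,X]$. Since $|S_j|\geq2\delta_j$, the
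product of sine ratios in (\ref{finiteN}) is at most $K^m$. Altogether, the $n$-th
term of (\ref{finiteN}) is bounded, uniformly in large $N$, by
\begin{equation}
K^{m^2+1}\,m^{-\beta m^2}\prod_{i=1}^kx_i^{a_-},\qquad m=k+n .
\label{bound}
\end{equation}
By dominated convergence we may pass to the limit term by term, at an admissible
point and also uniformly on the circle. Finally, $W_{N,k}$ is holomorphic in
$\re a>-1$ by its definition, so its value at the center of the circle is its mean
over the circle.

We have thus proved our main result. \emph{For every $\beta>0$, $\nu>-1$, $\mu_f>0$
and $n_f>0$, the joint density of the $k$ smallest eigenvalues
$0<\zeta_1<\dots<\zeta_k$ converges as $N\to\infty$ to}
\begin{equation}
\omega_k(\zeta_1,\dots,\zeta_k;\{\mu\})
=\Bigl(\prod_{i=1}^k\frac{\theta^2\zeta_i}{2}\Bigr)\frac{W_k(x_1,\dots,x_k)}{W_0},
\label{main}
\end{equation}
\emph{where, for admissible $a$ and all $k\ge0$,}
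\begin{gather}
W_k=\sum_{n=0}^\infty(-1)^n\int_{z_1<t_1<\dots<t_n<x_k}
\prod_{r=1}^n\Bigl(dt_r\,
\frac{\sin\pi(A(t_r)+\theta(r-1))}{\sin\pi(b+\theta(2k+n+r-2))}\Bigr)
R_{k+n}(x,t),
\label{W}\\
R_m(u)=g_m\prod_{i=1}^mw(u_i)\prod_{i<j}|u_i-u_j|^\beta\;\Phi_{b+\beta m}[q],
\label{R}\\
\Phi_C[q]=\sum_\kappa\frac{Q_\kappa[-q/\theta]}
{\prod_{\square\in\kappa}(\arm_\kappa+\theta\leg_\kappa+\theta)(C-\chi)},
\label{Phi}
\end{gather}
\emph{with $q$ as in (\ref{q}) and $g_m$ as in (\ref{ratio}). For any other $a$, one
replaces $a$ by $a+\rho\,\e^{i\varphi}$ in (\ref{W}) and averages over $\varphi$,
with $\rho$ chosen as above. In both cases the sums converge absolutely, and the
terms of (\ref{W}) obey (\ref{bound}).}
The same averaging is understood in the series below whenever $a$ is not admissible.
For rational $\beta$ it amounts to taking the constant term of the Laurent expansion
in $a$.

No further normalization is required. Indeed, $W_{N,0}$ is the mean of
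$\mathcal G=\prod_{i,f}(1+y_f/x_i)^{n_f}\geq1$ in the quenched ensemble with exponent
$b$, so $W_0\geq1$. In that ensemble $x_k$ converges in law \cite{RR}. For small
$\varepsilon>0$ the mean of $\mathcal G^{1+\varepsilon}$ stays bounded, because it is
again a $W_{N,0}$, with multiplicities $(1+\varepsilon)n_f$ and the same $b$. By
H\"older's inequality no probability escapes to infinity in the massive ensemble.
With (\ref{bound}), this shows that $\omega_k$ integrates to one.

The result simplifies when the $n_f$ are integers, which we assume from now on. Let
$N_f=\sum_fn_f$. The factor $s(A(t_1))$ vanishes for $t_1<0$, so all integrals in
(\ref{W}) start at the origin, and $W_0=\Phi_b$. The $r$-th numerator becomes
$S_{2k_r+r-1}$, where $k_r$ counts the $x_i$ below $t_r$. By the dual Cauchy identity
\cite{Mac}, only partitions with $\kappa_1\le N_f$ contribute to $W_0$, and for these
$\re(b-\chi)\geq\re a+1$. Thus $W_0$ has no poles. It is the finite-volume partition
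function $\mathcal Z_\nu(\{\mu\})/\prod_f\mu_f^{\nu n_f}$, normalized to one at zero
mass.

If $\beta$ is an integer as well, the same applies to the function $\Phi$ in $R_m$. It
is the partition function with $\beta m$ additional flavors of imaginary mass.
Moreover $S_{j+2}=(-1)^\beta S_j$. Pairing the $r$-th numerator with the
$(n+1-r)$-th denominator, we find
\begin{equation}
W_k=\sum_{n=0}^\infty(-1)^n\int_{0<t_1<\dots<t_n<x_k}dt\;
(-1)^{\beta\left[n(n-1)/2+\sum_r(k-k_r)\right]}R_{k+n}(x,t).
\label{integer}
\end{equation}
Every term is now holomorphic in $\re a>-1$, so (\ref{integer}) holds for all
$\nu>-1$ without averaging. For even $\beta$ it is the ordinary inclusion--exclusion
expansion in correlation functions. It includes $\beta=1$ with even $\nu$, and
$\beta=4$ with unpaired masses and any number of massless flavors.

Let $\beta>0$ be arbitrary again. The probability $F_k(\zeta)$ that the $k$-th
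eigenvalue lies below $\zeta$ follows by integrating $W_k/W_0$ over
$0<x_1<\dots<x_k<\xi$, where $\xi=\theta^2\zeta^2/4$. Since $R_m$ is symmetric, every
interlacing of the $x_i$ with the $t_r$ gives the same integral,
\begin{equation}
B_m(\xi)=\int_{0<u_1<\dots<u_m<\xi}R_m(u)\,du .
\end{equation}
The numerators add up to
\begin{equation}
G'_{k,n}=\sum_{0\leq k_1\leq\dots\leq k_n\leq k-1}\;\prod_{r=1}^nS_{2k_r+r-1}
=\qb{k+n-1}{n}\prod_{j=k-1}^{k+n-2}S_j .
\end{equation}
To verify this, note that it is clear for $k=1$ and for $n=0$, and that the sum obeys
$G'_{k,n}=G'_{k-1,n}+S_{2k+n-3}\,G'_{k,n-1}$. The product obeys the same recursion, by
(\ref{pascal}) with the lower signs and $u=b+\theta(k+n-2)$. Therefore
\begin{equation}
F_k(\zeta)=\frac1{W_0}\sum_{m=k}^\infty\gamma_{m,k}\,B_m(\xi),\qquad
\gamma_{m,k}=(-1)^{m-k}\qb{m-1}{k-1}\prod_{j=k-1}^{m-2}\frac{S_j}{S_{m+j}} .
\label{Fk}
\end{equation}
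Omitting the last integration gives the density $p_k=dF_k/d\zeta$ term by term. One
family of functions $B_m$ thus serves for all $k$. By (\ref{pascal}), the differences
$\gamma_{m,k}-\gamma_{m,k+1}$ equal
$(-1)^{m-k}\qb mk\prod_{j=k}^{m-1}S_j/S_{m+j-1}$. These are the connection
coefficients found by a different method for the finite Jacobi ensemble in
Ref.~\cite{FR}, which is an independent check of (\ref{incl}).

In the quenched case the integrals $B_m$ can be done as well. Fix $m$ and put
\begin{equation}
\epsilon=1-\theta,\qquad \alpha_0=\frac{\theta\nu}2,\qquad \alpha=\alpha_0+\theta m,
\qquad h=\theta m(m+\nu)=\frac{\alpha^2-\alpha_0^2}{\theta},
\end{equation}
so that $C=a+\beta m=2\alpha-\epsilon$. Give $q_r$ the degree $r$, and let $\phi_d$ be
the part of $\Phi_C$ of degree $d$. Let $\langle\cdot\rangle$ be the normalized average
over $[0,1]^m$ with weight $\prod_iu_i^a\prod_{i<j}|u_i-u_j|^\beta$ and
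$q_r=\beta\sum_iu_i^r$. Rescaling and Selberg's integral give
\begin{equation}
B_m(\xi)=e_m\,\xi^h\sum_{d\ge0}\xi^d\langle\phi_d\rangle,\qquad
e_m=\prod_{j=0}^{m-1}\frac{\Gamma(1+\theta j)\,\Gamma(\theta+\theta j)}
{\Gamma(1+\theta(\nu+m+j))\,\Gamma(\theta+\theta(\nu+m+j))} .
\end{equation}
With $\partial_r=r\,\partial/\partial q_r$ and $r\geq1$, consider the operators
\begin{align}
L_r&=(2\alpha-r\epsilon)\,\partial_r+\sum_{j\geq1}q_j\partial_{j+r}
+\theta\sum_{j=1}^{r-1}\partial_j\partial_{r-j},\nonumber\\
L_{-r}&=\frac{2\alpha+r\epsilon}{2\theta}\,q_r+\sum_{j\geq1}q_{j+r}\partial_j
+\frac1{4\theta}\sum_{j=1}^{r-1}q_jq_{r-j} .
\end{align}
They form the free-boson representation of the Virasoro algebra on polynomials in the
$q_r$, with central charge $1-6\epsilon^2/\theta$ and highest weight
$(\alpha^2-\epsilon^2/4)/\theta$. For generic $\theta$ and $\nu$ this is an irreducible
Verma module.

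Order by order in $q$, and for large $C$, the function $\Phi^{(M)}_C$ is the Laguerre
average of $\exp(-\sum_{j,l}q_jt_l^{-j}/j)$. Inserting the total derivative
$\sum_l(\partial/\partial t_l)\,t_l^{1-r}$ in this average gives
$L_1\Phi_C^{(M)}=-(M/\Lambda)\Phi_C^{(M)}$, and
$L_r\Phi_C^{(M)}=\Lambda^{-1}\partial_{r-1}\Phi_C^{(M)}$ for $r\geq2$. At each order
these identities are rational in $C$, so they hold for all $C$, and we let
$N\to\infty$ with $M=N-m$. Similarly we insert
$\sum_i(\partial/\partial u_i)(u_i^{r+1}-u_i)$ in the average $\langle f\rangle$ of a
homogeneous polynomial $f$, which produces no boundary terms. The outcome is
\begin{equation}
L_r\phi_d=-\frac{\delta_{r,1}}{\theta}\,\phi_{d-1},\qquad
\langle L_{-r}f\rangle=(h+\deg f)\langle f\rangle\qquad(r\geq1).
\label{ward}
\end{equation}
The first relation says that $\Phi_C$ is a Whittaker vector, in agreement with the
Jack expansion of such vectors in Ref.~\cite{Yan}.

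In an irreducible Verma module, (\ref{ward}) and $\phi_0=\langle1\rangle=1$ determine
all $\langle\phi_d\rangle$. They are the coefficients of the irregular conformal block
with two flavors, one external weight being zero. The AGT relation \cite{AGT}, proved
in Refs.~\cite{HJS,AFLT}, states for this block that
$\langle\phi_d\rangle=(-1)^d\mathcal N_d$, where
\begin{gather}
\mathcal N_d(\alpha,\alpha_0)=\sum_{|Y_1|+|Y_2|=d}\;\prod_{u=1}^2\prod_{\square\in Y_u}
\frac{(\alpha_u+\chi)^2-\alpha_0^2}{\prod_{v=1}^2E_{uv}\,(E_{uv}-\epsilon)},
\label{Nd}\\
E_{uv}=\alpha_u-\alpha_v+1+\arm_{Y_u}(\square)+\theta\leg_{Y_v}(\square),\qquad
\alpha_1=-\alpha_2=\alpha .\nonumber
\end{gather}
The sum runs over pairs of Young diagrams. It is to be read as one rational function,
since poles of single terms may cancel, and the identity then extends by continuity
from generic to all admissible parameters. \emph{The quenched distribution of the
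$k$-th eigenvalue is therefore}
\begin{equation}
F_k(\zeta)=\sum_{m=k}^\infty\gamma_{m,k}\,e_m\,\xi^{\theta m(m+\nu)}
\sum_{d=0}^\infty(-\xi)^d\,
\mathcal N_d\Bigl(\theta m+\frac{\theta\nu}2,\frac{\theta\nu}2\Bigr),
\qquad \xi=\frac{\beta^2\zeta^2}{16}.
\label{nek}
\end{equation}
By (\ref{boundd}) and (\ref{bound}), both sums converge for every $\zeta$.

For the smallest eigenvalue the series begins
\begin{equation}
F_1=e_1\,\xi^{\theta(\nu+1)}
\Bigl(1-\frac{2\theta(\nu+1)\,\xi}{\theta^2(\nu+2)^2-\epsilon^2}+\cdots\Bigr)
-\frac{\sin\pi\theta(\nu+1)}{\sin\pi\theta(\nu+3)}\,e_2\,\xi^{2\theta(\nu+2)}
(1+\cdots)+\cdots .
\end{equation}
Two elementary cases serve as tests. At $a=0$ all $\gamma_{m,1}$ with $m\ge2$ contain
the vanishing factor $S_0$. For $m=1$ one finds $e_1=1/\theta$,
$\mathcal N_1=1/(2\theta)$ and $\mathcal N_2=1/(6\theta^2)$, as required by the known
law $F_1=1-\e^{-\beta\zeta^2/8}$. For $\beta=1$ and $\nu=0$, the simplest case excluded
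in Ref.~\cite{DN}, the term $m=1$ has $e_1=2$, $\mathcal N_1=4/3$ and
$\mathcal N_2=4/5$, while $\gamma_{2,1}e_2=4/3$. This gives
\begin{equation}
F_1=\frac\zeta2-\frac{\zeta^3}{24}+\frac{\zeta^4}{192}+\frac{\zeta^5}{640}+O(\zeta^6),
\end{equation}
which is the expansion of the known $1-\e^{-\zeta/2-\zeta^2/8}$ \cite{For93}.

The constant in (\ref{bound}) does not depend on $k$. We may therefore add up the
individual distributions, before or after taking the limit, and obtain the microscopic
spectral density for every $\beta>0$:
\begin{equation}
\rho_S(\zeta;\{\mu\})=\sum_{k=1}^\infty p_k(\zeta;\{\mu\})
=\frac1{W_0}\sum_{m=1}^\infty\Bigl(\sum_{k=1}^m\gamma_{m,k}\Bigr)\frac{dB_m}{d\zeta}.
\end{equation}
For even $\beta$ one has $\gamma_{m,k}=(-1)^{m-k}\binom{m-1}{k-1}$. Only $m=1$ then
survives, and the density reduces to a single hypergeometric function, as in
Ref.~\cite{For}.

We close with the dependence on the matrix potential. Rider and Waters \cite{RW} proved
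that the quenched hard-edge limit is unchanged, up to the scale of $\zeta$, for
$\beta\geq1$ and any polynomial potential $v$ such that $v(\lambda^2)$ is uniformly
convex in $\lambda$. The quenched form of (\ref{main}), and hence (\ref{nek}),
describes the limit law of all these ensembles. With massive flavors our derivation is
for the Gaussian potential, and we have not addressed universality there beyond the
classical cases discussed in Ref.~\cite{DN}.

\end{document}
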